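\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\boldsymbol\sigma\cdot\nabla}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On a minimax principle inside the essential spectrum of Coulomb--Dirac operators}
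\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a self--adjoint operator $B$ represent a symmetric sesquilinear form which is invariant under the commutant of a semifinite von Neumann algebra. To a subspace of the form domain we attach minimax levels indexed by all real numbers. We prove that between their infimum and their supremum they are distributed exactly as the spectrum of $B$, be it discrete or continuous. No semiboundedness and no gap are assumed, and the minimax principle of Morozov and M\"uller is a special case. For Dirac operators with periodic or random nuclei of at most critical charge, the levels give the whole spectrum and the density of states. For finitely many nuclei and sign--changing potentials they give every eigenvalue in $(-1,1)$.
\end{abstract}

\section{Introduction and main results}

\subsection{General discussion}

A relativistic electron in a potential $V$ is governed by $H_0+V$, where $H_0$ is the free Dirac operator (see Appendix). This operator is not semibounded, so Courant's principle does not apply. Talman \cite{Talman} and Datta and Devaiah \cite{Datta} proposed to maximise the energy over the lower components of a spinor and then to minimise over the upper ones. We write $T_-$ and $T_+$ for the projectors on these components. Esteban and S\'er\'e \cite{ES} used the negative and positive spectral projectors $P_\mp$ of $H_0$ instead.

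In abstract terms, one splits the domain of the form $s$ of an operator $B$ into orthogonal parts $\fD_\pm$ and puts
\begin{equation}\label{classical}
 \lambda_k:=\inf_{\substack{\fV\subset\fD_+\\ \dim\fV=k}}\rho(\fV\oplus\fD_-),\qquad a:=\rho(\fD_-),\qquad
 \rho(\fX):=\sup_{x\in\fX\setminus\{0\}}\frac{s[x]}{\|x\|^2}.
\end{equation}
Building on \cite{GS,DES00}, Morozov and M\"uller \cite[Theorem~2]{MM} gave the following principle for form perturbations in the sense of Nenciu \cite{Nenciu}. If $a<\infty$ and $\lambda_1>a$, then the $\lambda_k$ list the eigenvalues of $B$ between $a$ and the first point of the essential spectrum above $a$. Any remaining levels equal this point.

The Dirac case has since been extended to the critical coupling by M\"uller \cite{Mueller} and by Esteban, Lewin and S\'er\'e \cite{ELS19}, and to general charge distributions in \cite{ELS21}. Further abstract versions are due to Schimmer, Solovej and Tokus \cite{SST}, Seelmann \cite{Seelmann}, and Dolbeault, Esteban and S\'er\'e \cite{DES06,DES23}. The last authors only require that $\lambda_k>a$ for some $k$.

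These principles share two limitations. First, they stop at the essential spectrum. In a crystal or an alloy all of the spectrum is essential, and they identify at most one point of it. Second, they say nothing below $a$. For sign--changing potentials this leaves out a range of eigenvalues even if $-B$ is considered as well, as is pointed out in \cite{DES06}.

We remove both limitations. The index $k$ is replaced by the dimension of the trial space \emph{relative} to $\fD_-$, measured by a trace, for instance per unit volume. It may then be any real number, positive or negative.

Minimax principles with real dimensions are known for semibounded operators and in finite von Neumann algebras \cite{FK,EfS,BS}. Integer relative dimensions are familiar from Morse theory \cite{Abb}. Eigenvalues in arbitrary gaps were characterised by a triple variation by Langer and Strauss \cite[Theorem~3.1]{LS}; this is the closest predecessor of our Theorem~\ref{T2}. For the density of states of random Dirac operators see \cite{Zalczer}.

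The abstract results are stated in Subsection~\ref{abstract} and the applications in Subsection~\ref{applications}. Section~\ref{forms} introduces invariant forms, and Sections~\ref{abstract proofs} and~\ref{Dirac proofs} contain the proofs.

Forms are linear in the second argument, $s[x]:=s[x,x]$ and $s_E:=s-E\|\cdot\|^2$. The spectral measure of $B$ is $P_B$. We put $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\subsection{The abstract minimax principle}\label{abstract}

Let $\mathcal M$ be a von Neumann algebra in a Hilbert space $\fH$ with a faithful normal semifinite trace $\tau$. Let $B$ represent an invariant form $s$ with domain $\fQ$. The closed subspaces of $\fQ$ which are invariant under the commutant of $\mathcal M$ are called \emph{submodules}, and $\tau$ gives each of them a dimension in $[0,\infty]$. These notions are defined in Section~\ref{forms}. In the \emph{standard case}, $\mathcal M$ consists of all bounded operators and $\tau$ is the usual trace. Then invariance is no restriction, and dimension has its usual meaning.

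Fix any submodule $\fD_-$. We call a submodule $\fX$ \emph{admissible} if $\fZ:=\fX\cap\fD_-$ has finite codimension in $\fD_-$. Its relative dimension is
\begin{equation}\label{reldim}
 [\fX:\fD_-]:=\dim\fX/\fZ-\dim\fD_-/\fZ\in(-\infty,\infty].
\end{equation}
Our minimax levels are
\begin{equation}\label{levels}
 \lambda(t):=\inf_{\substack{\fX\text{ admissible}\\ [\fX:\fD_-]>t}}\ \sup_{x\in\fX\setminus\{0\}}\frac{s[x]}{\|x\|^2},\qquad t\in\R.
\end{equation}
Put $a:=\rho(\fD_-)$, $a_0:=\inf_t\lambda(t)$ and $b:=\sup_t\lambda(t)$. All three may be infinite. Let $\sigma^\tau_{\rm ess}(B)$ be the set of real points all of whose open neighbourhoods $\Delta$ satisfy $\tau(P_B(\Delta))=\infty$.

\begin{The}\label{T1}
Let $B$ represent an invariant form $s$, and let $\fD_-$ be any submodule of its domain.
\begin{enumerate}
\item[\rm(a)] For every Borel set $\Delta\subset(a_0,b)$,
\begin{equation}\label{main}
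 \tau\big(P_B(\Delta)\big)=\big|\{t\in\R:\lambda(t)\in\Delta\}\big|,
\end{equation}
where $|\cdot|$ is the Lebesgue measure. In particular, $\sigma(B)$ coincides in $(a_0,b)$ with the closure of the set of levels.
\item[\rm(b)] The number $a_0$ is the infimum of $\rho(\fY)$ over the submodules $\fY\subset\fD_-$ of finite codimension. If $a_0<b$, then $b=\inf\big(\sigma^\tau_{\rm ess}(B)\cap(a_0,\infty)\big)$.
\item[\rm(c)] If $t\ge0$ and only spaces $\fX\supset\fD_-$ are allowed in \eqref{levels}, the infimum becomes $\max\{\lambda(t),a\}$.
\end{enumerate}
\end{The}

In the setting of \cite{MM}, part (c) gives $\lambda_k=\max\{\lambda(k-1),a\}$, while $\lambda(t)\le a$ for $t<0$. So (a) and (b) contain Theorem~2 of \cite{MM}. The proof needs no closability, a point raised about that theorem in \cite{DES23}. For the solids considered below we shall find $(a_0,b)=\R$.

Theorem~\ref{T1} is void if $\lambda$ is constant, and it does not go past $b$. One more variation removes these restrictions too.

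\begin{The}\label{T2}
In the setting of Theorem~\ref{T1}, for all real $u>a$ and $t\ge0$,
\begin{equation}\label{triple}
 \inf\big\{E>u:\tau\big(P_B((u,E])\big)>t\big\}
 =\max_{\substack{\fY\supset\fD_-\\ \rho(\fY)\le u}}\ \inf_{\substack{\fX\supset\fY\\ \dim\fX/\fY>t}}\rho(\fX),
\end{equation}
where $\fX$ and $\fY$ run through submodules.
\end{The}

The point $u$ may belong to the spectrum. In the standard case \eqref{triple} gives the eigenvalues in every gap above $a$. For $\fD_-=\{0\}$ it holds for all $u\in\R$.

\subsection{Application to Dirac operators with Coulomb singularities}\label{applications}

Let $0<r_0\le1$. Let $\mathcal R\subset\R^3$ be a set of nuclei with mutual distances at least $2r_0$, and put $d(x):=\min\{\operatorname{dist}(x,\mathcal R),r_0\}$. We consider measurable Hermitian $4\times4$--matrix functions $V$ such that, for some $C_0\ge0$,
\begin{equation}\label{class}
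 -\frac1d-C_0\le V\le\frac\nu d+C_0,\qquad 0\le\nu<\nu_c:=\frac2{\pi/2+2/\pi}.
\end{equation}
Attractive singularities may thus be critical. We treat two situations.
\begin{enumerate}
\item[(M)] \emph{Molecules.} The set $\mathcal R$ is finite and $V(x)\to0$ as $|x|\to\infty$. We use the standard case in $\fH=\mathsf L^2(\R^3,\mathbb C^4)$.
\item[(S)] \emph{Solids.} The group $\Z^3$ acts ergodically by measure preserving maps $\theta_\gamma$ on a standard probability space $\Omega$. The functions $V_\omega(x)$ and $d_\omega(x)$ are jointly measurable and stationary, that is, $V_{\theta_\gamma\omega}=V_\omega(\cdot+\gamma)$ and likewise for $d$. The constants $r_0,C_0,\nu$ do not depend on $\omega$. If $\Omega$ is a point, $V$ is periodic.
\end{enumerate}
In case (S) we take $\fH=\mathsf L^2(\Omega\times\R^3,\mathbb C^4)$. The algebra $\mathcal M$ consists of the bounded measurable families $(A_\omega)$ of operators which are covariant under the shifts. Its trace is the trace per unit volume (see \cite{LPV}),
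\[
 \tau(A)=\mathbb E\operatorname{Tr}\big(1_{\Lambda_1}A_\omega1_{\Lambda_1}\big),\qquad\Lambda_L:=(0,L)^3.
\]

Let $s$ be the form of $H_0+V$ on $\fF:=D(|H_0|^{1/2})$, which is $\mathsf H^{1/2}$ or $\mathsf L^2(\Omega,\mathsf H^{1/2})$. We define $H$ by W\"ust's cut--off procedure \cite{Wuest}, which is justified in Lemma~\ref{operator}. For $V_j:=\max\{V,-j\}$, understood by functional calculus, the form on $\fF$ is represented by a unique self--adjoint operator. The strong resolvent limit of these operators is $H$. In case (S), $H$ is the direct integral of the operators $H_\omega$ obtained in the same way, and $\tau(P_H(\cdot))$ is their density of states.

We begin with the splitting of Esteban and S\'er\'e.

\begin{The}\label{T3}
Assume \eqref{class}, and define $\lambda(t)$ by \eqref{levels} in $\fF$ with $\fD_-:=P_-\fF$.
\begin{enumerate}
\item[\rm(a)] In case {\rm(M)} the spectrum of $H$ in $(-1,1)$ is discrete. Counted with multiplicity, it consists of those members of $(\lambda(k))_{k\in\Z}$ which lie in $(-1,1)$.
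\item[\rm(b)] In case {\rm(S)} formula \eqref{main} holds for $H$ and all Borel sets $\Delta\subset\R$. Thus $\sigma(H)$ is the closure of the set of finite levels, and
\[
 N(E):=\sup\{t:\lambda(t)\le E\}
\]
is a finite distribution function of the density of states.
\end{enumerate}
\end{The}

Neither of the couplings $1$ and $\nu_c$ in \eqref{class} can be increased, see Remark~\ref{sharp}. We do not treat the repulsive endpoint $\nu=\nu_c$.

For Talman's splitting we assume that $V$ is bounded above, and let $a_*+1$ be the essential supremum of its largest eigenvalue. Let $\lambda^T(t)$ be the infimum of $\rho(\fV\oplus T_-\fF)$ over the submodules $\fV\subset T_+\fF$ with $\dim\fV>t$. In case (S) we also consider, for each $\omega$, the ordinary levels \eqref{classical} with $\fD_+=T_+C_0^\infty(\Lambda_L)$ and $\fD_-=T_-\mathsf H^{1/2}(\R^3)$. We call them $\lambda_k^{\omega,L}$, and put $N_L(E):=\#\{k:\lambda_k^{\omega,L}<E\}$.

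\begin{The}\label{T4}
In the setting of Theorem~\ref{T3} let $a_*<\infty$.
\begin{enumerate}
\item[\rm(a)] For all $t\ge0$ we have $\max\{\lambda^T(t),a_*\}=\max\{\lambda(t),a_*\}$.
\item[\rm(b)] In case {\rm(S)} let $V$ be scalar. For $E>a_*$ and integers $L,l$ with $1\le l\le L/2$,
\begin{equation}\label{bracket}
 \frac{\mathbb E N_L(E)}{L^3}\le N(E)\le\frac1{(L-l)^3}\,\mathbb E N_L\Big(E+\frac8{(E-a_*)l^2}\Big).
\end{equation}
If $\lambda$ is continuous at $t>0$ and $k_L/L^3\to t$, then almost surely
\[
 \lim_{L\to\infty}\lambda^{\omega,L}_{k_L}=\max\{\lambda(t),a_*\}.
\]
\end{enumerate}
\end{The}

\section{Invariant forms}\label{forms}

Let $\mathcal G$ be the group of unitary operators in $\fH$ commuting with $\mathcal M$. By the bicommutant theorem, $\mathcal M$ consists of all bounded operators commuting with $\mathcal G$.

\begin{Def}
A symmetric sesquilinear form $s$ on $\fQ\subset\fH$ is an \emph{invariant form} if
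\begin{enumerate}
\item[(1)] $\fQ$ is a Hilbert space, densely and continuously embedded in $\fH$;
\item[(2)] $s$ is bounded on $\fQ$;
\item[(3)] every element of $\mathcal G$ restricts to a unitary operator in $\fQ$ preserving $s$.
\end{enumerate}
A self--adjoint operator $B$ in $\fH$ \emph{represents} $s$ if $D(B)\subset\fQ$ and $\langle Bx,y\rangle=s[x,y]$ for all $x\in D(B)$ and $y\in\fQ$.
\end{Def}

In the standard case every form perturbation is of this kind \cite[Theorem~1 and Section~2]{MM}. By self--adjointness, $D(B)$ is the set of $x\in\fQ$ for which $s[x,\cdot]$ is bounded in the norm of $\fH$. Hence $B$ is unique and commutes with $\mathcal G$, so $P_B(\Delta)\in\mathcal M$. The embedding $D(B)\subset\fQ$ is bounded by the closed graph theorem.

A \emph{module} is a Hilbert space carrying a unitary representation of $\mathcal G$ which is equivalent to the one in $\ran P$ for a projector $P\in\mathcal M$. Its dimension is $\tau(P)$. This is well defined because intertwining partial isometries in $\fH$ belong to $\mathcal M$. A \emph{morphism} is a bounded intertwining operator. Polar decomposition of the embedding shows that $\fQ$ is a module. Submodules and quotients of modules are modules, and dimension is additive:
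\[
 \dim\fX=\dim\fY+\dim\fX/\fY\quad\text{for }\fY\subset\fX.
\]
In particular, $\fZ$ in \eqref{reldim} may be replaced by any submodule of finite codimension in it. Polar decomposition of a morphism $T:\fX\to\fX'$ gives
\begin{equation}\label{rank}
 \dim\fX/\ker T=\dim\overline{T\fX}\le\dim\fX'.
\end{equation}

\begin{Lem}\label{lsc}
Let a sequence of self--adjoint morphisms $A_j$ of a module converge strongly to $A$, and let $\Delta\subset\R$ be open. Then
\[
 \dim\ran P_A(\Delta)\le\liminf_j\dim\ran P_{A_j}(\Delta).
\]
\end{Lem}
\begin{proof}
We may take the module to be $\ran P\subset\fH$. For continuous $0\le g\le1_\Delta$ we have $g(A_j)\to g(A)$ strongly. Normal traces are lower semicontinuous, so $\tau(g(A))\le\liminf\tau(P_{A_j}(\Delta))$. Now let $g\nearrow1_\Delta$.
\end{proof}

If an invariant form $f$ is non--positive on a submodule $\fY$, we define its \emph{index over} $\fY$ by
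\[
 \ind_\fY f:=\sup\{\dim\fX/\fY:\ \fX\supset\fY\text{ a submodule},\ f\le0\text{ on }\fX\}.
\]

We will use the following construction twice. Let $f\le0$ on $\fX\supset\fZ$. Let $\widehat\fZ$ be the Hilbert space obtained from $(\fZ,-f)$ by factoring out null vectors and completing, and let $\widehat z$ be the image of $z\in\fZ$. This space need not embed in $\fH$. By the Cauchy--Schwarz inequality for $-f$ and the Riesz theorem, each $x\in\fX$ determines a unique $\ell x\in\widehat\fZ$ with
\begin{equation}\label{ell}
 \langle\ell x,\widehat z\rangle=-f[x,z]\quad(z\in\fZ),\qquad\|\ell x\|^2\le-f[x].
\end{equation}
The map $\ell$ is linear and bounded, it intertwines the actions of $\mathcal G$, and $\ell z=\widehat z$ on $\fZ$.

\section{Proof of the abstract minimax principle}\label{abstract proofs}

We work with the non--decreasing counting function
\[
 n(E):=\sup\big\{[\fX:\fD_-]:\ \fX\text{ admissible},\ \rho(\fX)\le E\big\}.
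\]
It determines the levels through
\begin{equation}\label{inverse}
 \lambda(t)=\inf\{E\in\R:n(E)>t\}.
\end{equation}
Hence $(a_0,b)$ is the interior of the set on which $n$ is finite. The first lemma reduces $n$ to an index.

\begin{Lem}\label{base}
If $\fY\subset\fD_-$ is a submodule of finite codimension and $\rho(\fY)\le E$, then
\[
 n(E)=\ind_\fY s_E-\dim\fD_-/\fY.
\]
This holds whether or not $s$ is represented by an operator.
\end{Lem}
\begin{proof}
The inequality ``$\ge$'' is clear. Let $\fX$ be admissible with $\rho(\fX)\le E$. Then $\fZ:=\fX\cap\fY$ has finite codimension in $\fY$. Apply \eqref{ell} with $f=s_E$ to both $\fX$ and $\fY$. The expression $s_E[y,x]+\langle\ell y,\ell x\rangle$, for $y\in\fY$ and $x\in\fX$, vanishes if $x$ or $y$ lies in $\fZ$. It therefore equals $\langle y,Tx\rangle_\fQ$ for a morphism $T:\fX\to\fY\ominus\fZ$ with $\ker T\supset\fZ$. For $x\in\ker T$ and $y\in\fY$,
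\[
 s_E[x+y]=s_E[x]+s_E[y]-2\Re\langle\ell y,\ell x\rangle\le-\|\ell x+\ell y\|^2\le0.
\]
Thus $s_E\le0$ on $\overline{\ker T+\fY}$. Since $\ker T\cap\fY=\fZ$, we get from \eqref{rank}
\[
 \ind_\fY s_E\ge\dim\ker T/\fZ\ge\dim\fX/\fZ-\dim\fY/\fZ=[\fX:\fD_-]+\dim\fD_-/\fY.\qedhere
\]
\end{proof}

The second lemma is a Birman--Schwinger principle relative to $\fY$. For related principles see \cite{ELS21} in the Dirac case and \cite{KMS} in finite von Neumann algebras.

\begin{Lem}\label{key}
Let $f_0$ be an invariant form on $\fQ$ with $f_0\le0$ on a submodule $\fY$. Let $W:\fQ\to\fH$ be a morphism and $f_1:=f_0-\|W\cdot\|^2$. Let $\fL\subset\fH$ be a submodule and $S:\fL\to\fQ$ a morphism such that
\[
 f_0[Sg,z]=\langle g,Wz\rangle\quad\text{for all }g\in\fL,\ z\in\fQ.
\]
\begin{enumerate}
\item[\rm(a)] Suppose that $f_0[Sg]\ge\|g\|^2$ on $\fL$. If $f_0\le0$ on $\fX$, then $f_1\le0$ on $\fX+S\fL$. Moreover, $\ind_\fY f_1\ge\ind_\fY f_0+\dim\fL$.
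\item[\rm(b)] Suppose that $f_0[Sg]<\|g\|^2$ on $\fL\setminus\{0\}$. Then $\ind_\fY f_1\le\ind_\fY f_0+\dim\fL^\perp$.
\end{enumerate}
\end{Lem}
\begin{proof}
Expanding both sides, we find for $z\in\fQ$ and $g\in\fL$
\begin{equation}\label{identity}
 f_0[z-Sg]=f_1[z]+\|Wz-g\|^2+f_0[Sg]-\|g\|^2.
\end{equation}

(a) With $z=x+Sg$ this gives $f_1[x+Sg]\le f_0[x]$, which is the first claim. If $Sg\in\fX$, then $\|g\|^2\le f_0[Sg]\le0$. So $S$ maps $\fL$ injectively into $\overline{\fX+S\fL}/\fX$, and the second claim follows from \eqref{rank}.

(b) Let $f_1\le0$ on $\fX\supset\fY$, and apply \eqref{ell} with $f=f_1$ and $\fZ=\fY$. Since $\|Wy\|^2\le-f_1[y]$ on $\fY$, there is a contraction $\widehat W:\widehat\fY\to\fH$ with $\widehat W\widehat y=Wy$. The morphism $\Gamma:=W-\widehat W\ell:\fX\to\fH$ vanishes on $\fY$. Hence $\fX_0:=\Gamma^{-1}(\fL)$ contains $\fY$, and $\dim\fX/\fX_0\le\dim\fL^\perp$ by \eqref{rank}.

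For $z\in\fX_0$ put $Tz:=z-S\Gamma z$. We have $\|Wz-\Gamma z\|^2\le\|\ell z\|^2\le-f_1[z]$, so \eqref{identity} yields
\[
 f_0[Tz]\le f_0[S\Gamma z]-\|\Gamma z\|^2\le0.
\]
The last inequality is strict unless $\Gamma z=0$, in which case $Tz=z$. Therefore $T$ is injective. It is the identity on $\fY$, so it induces an injective morphism from $\fX_0/\fY$ to $\overline{T\fX_0}/\fY$. As $f_0\le0$ on $\overline{T\fX_0}$, we obtain $\dim\fX_0/\fY\le\ind_\fY f_0$.
\end{proof}

Write $m(\Delta):=\tau(P_B(\Delta))$. Let $\rho(\fY)\le u<E$ and $\eps>0$. We apply Lemma~\ref{key} with
\begin{equation}\label{choice}
 f_0=s_u,\qquad W=\sqrt{E-u},\qquad S=\sqrt{E-u}\,(B-u)^{-1}|_\fL.
\end{equation}
Then $f_1=s_E$ and $f_0[Sg]=(E-u)\langle g,(B-u)^{-1}g\rangle$. In (a) we take $\fL=\ran P_B((u+\eps,E])$ and then let $\eps\searrow0$. In (b) we take $\fL=\ker P_B((u-\eps,E])$. In both cases $S$ maps $\fL$ boundedly into $D(B)$. The result is
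\begin{equation}\label{twosided}
 \ind_\fY s_u+m\big((u,E]\big)\le\ind_\fY s_E\le\ind_\fY s_u+m\big((u-\eps,E]\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
The formula for $a_0$ holds because $\rho(\fX\cap\fD_-)\le\rho(\fX)$ for every admissible $\fX$. We claim that
\begin{equation}\label{counting}
 n(E)=n(u)+m\big((u,E]\big)\quad\text{for }a_0<u<E.
\end{equation}
Choose $\fY\subset\fD_-$ of finite codimension and $u_0\in\R$ with $\rho(\fY)\le u_0<u$. By Lemma~\ref{base}, the inequalities \eqref{twosided} hold for $n$ on $[u_0,\infty)$, and $n(u_0)>-\infty$. This gives ``$\ge$'' in \eqref{counting}. For the converse we may assume $n(u)<\infty$. Then $m((u_0,u])\le n(u)-n(u_0)<\infty$. For $u_0<u_1<u$ the two inequalities give
\[
 n(E)\le n(u_1)+m\big((u_0,E]\big)\le n(u)+m\big((u,E]\big)+m\big((u_0,u_1]\big).
\]
Letting $u_1\searrow u_0$ proves \eqref{counting}.

In particular, $n$ is right continuous on $(a_0,b)$. For $u<E$ in this interval, \eqref{inverse} shows that $\{t:u<\lambda(t)\le E\}$ lies between $(n(u),n(E))$ and $[n(u),n(E)]$. Hence \eqref{main} holds for $\Delta=(u,E]$, and so for all Borel sets. Since $\tau$ is faithful, $\sigma(B)$ is the support of $m$. Its part in $(a_0,b)$ therefore lies in the closure of the set of levels. Conversely, if $E=\lambda(t)\in(a_0,b)$, then $n(E-\eps)\le t<n(E+\eps)$ for all $\eps>0$, so $E\in\sigma(B)$. This proves (a).

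The measure $m$ is locally finite on $(a_0,b)$. If $a_0<b<\infty$, then $n=\infty$ above $b$, and \eqref{counting} gives $b\in\sigma^\tau_{\rm ess}(B)$. This proves (b).

The restricted infimum in (c) is at least $\max\{\lambda(t),a\}$. If $E$ exceeds this maximum, Lemma~\ref{base} gives $\ind_{\fD_-}s_E=n(E)>t$. So the restricted infimum is at most $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{twosided}, every $\fY$ in \eqref{triple} satisfies $\ind_\fY s_E\ge m((u,E])$ for $E>u$. Hence the infimum over $\fX$ never exceeds the left hand side.

To find a maximiser, choose $v\in\R$ and $\eps>0$ with $a<v<u-\eps$, and put $G:=P_B((u-\eps,u])$. Use Lemma~\ref{key}(a) with $\fL=\ran G$ and with $(v,u)$ in place of $(u,E)$ in \eqref{choice}. It shows that $s_u\le0$ on $\fD_-+\ran G$. By Zorn's lemma this space lies in a submodule $\fY$ which is maximal subject to $s_u\le0$.

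The operator $B':=B-\eps G$ represents $s':=s-\eps\|G\cdot\|^2$. If $s'_u\le0$ on $\fX\supset\fY$, then for $x\in\fX$ we have $x-Gx\in\fX$ and
\[
 s_u[x]=s'_u[x-Gx]+s_u[Gx]\le0.
\]
Thus $\fX=\fY$, that is, $\ind_\fY s'_u=0$. Now \eqref{twosided} for $s'$ gives
\[
 \ind_\fY s_E\le\ind_\fY s'_E\le\tau\big(P_{B'}((u-\eps,E])\big)=m\big((u,E]\big)\quad\text{for }E>u.
\]
Since $\rho(\fX)>u$ for every $\fX\supsetneq\fY$, this $\fY$ gives equality in \eqref{triple}.
\end{proof}

\section{Applications to Dirac operators: proofs}\label{Dirac proofs}

\subsection{Estimates and construction of the operator}

We put $\|x\|_\fF:=\||H_0|^{1/2}x\|$, $\fD_-:=P_-\fF$ and $\mathbf p:=-\mathrm i\nabla$. In case (S), integrals and norms include the expectation, and all potentials are stationary. For real Lipschitz functions with $\sum_i\chi_i^2=1$ we have the pointwise identity
\begin{equation}\label{IMS}
 \sum_i|\sn(\chi_i\varphi)|^2=|\sn\varphi|^2+\sum_i|\nabla\chi_i|^2|\varphi|^2.
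\end{equation}

\begin{Lem}\label{Hardy}
The following hold with positive constants depending only on $r_0$ and $\nu$.
\begin{enumerate}
\item[\rm(a)] $\|d^{-1}x\|\le C\|H_0x\|$ and $\|d^{-1/2}x\|\le C\|x\|_\fF$.
\item[\rm(b)] For all $c\ge1$ and all 2--spinors $\varphi\in\mathsf H^1$,
\[
 \int\frac{|\sn\varphi|^2}{c+1/d}\ge\int\Big(\frac1d+\frac1{2c\sqrt d}-c-C_1\Big)|\varphi|^2.
\]
\item[\rm(c)] For some $\delta\in(0,1/2)$ and all $y\in\fD_-$,
\[
 \nu\|d^{-1/2}y\|^2\le(1-2\delta)\|y\|_\fF^2+C\|y\|^2.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
It suffices to treat a fixed $\omega$. Take smooth $\chi_i$, $i\in\mathcal R\cup\{\infty\}$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C$. For $i\in\mathcal R$ we require that $\chi_i$ is supported in $|x-i|<r_0$, where $d=|x-i|$, and equals $1$ for $|x-i|\le r_0/2$.

(a) The first bound is Hardy's inequality applied to each $\chi_ix$. The second follows by operator monotonicity of the square root.

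(b) We complete a square as in \cite{DELV}. First let $\varphi$ be smooth and compactly supported in $0<r=|x|<1$. The operator $1+\boldsymbol\sigma\cdot\mathbf L$ has eigenvalues $k\in\Z\setminus\{0\}$. By \eqref{radial}, the component $u$ of $r\varphi$ in the $k^{\rm th}$ eigenspace contributes
\[
 \int_0^1\frac{|u'-ku/r|^2}{c+1/r}\,dr\ge\int_0^1\Big(\varsigma h'+\frac{2|k|h}r-\Big(c+\frac1r\Big)h^2\Big)|u|^2dr.
\]
Here $\varsigma:=\operatorname{sgn}k$ and $h$ is any smooth real function on $(0,1)$. The inequality follows from $|u'-ku/r+\varsigma(c+1/r)hu|^2\ge0$ by integrating by parts. Choose $h=1+\varsigma\sqrt r/c\in[0,1+1/c]$. Then
\[
 \varsigma h'=\frac1{2c\sqrt r},\qquad\frac{2h-h^2}r=\frac1r-\frac1{c^2},\qquad ch^2\le c+3.
\]
So the bracket is at least $1/r+1/(2c\sqrt r)-c-4$. By density the resulting bound applies to $\chi_i\varphi$ for $i\in\mathcal R$ and any $\varphi\in\mathsf H^1$. On the support of $\chi_\infty$ we have $d\ge r_0/2$. Summing with \eqref{IMS} gives (b).

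(c) Tix's inequality \cite{Tix} states that $\nu_c\langle\psi,|x|^{-1}\psi\rangle\le\|\psi\|_\fF^2$ on $P_+\mathsf H^{1/2}$. By charge conjugation it also holds on $P_-\mathsf H^{1/2}$. Let $Jy:=(\chi_iy)_i$, an isometry into a direct sum of copies of $\mathsf L^2$. Then
\begin{equation}\label{BR}
 \nu_c\|d^{-1/2}y\|^2\le\big(\|P_-Jy\|_\fF+\|P_+Jy\|_\fF\big)^2+C\|y\|^2.
\end{equation}
The operator $J':=H_0J-JH_0$ is bounded, so $\|H_0Jy\|\le\|H_0y\|+C\|y\|$. More precisely, the scalar analogue of \eqref{IMS} gives
\[
 \|H_0Jy\|^2\le\|H_0y\|^2+C^2\|y\|^2\le\|(|H_0|+C)y\|^2.
\]
The Heinz--Kato inequality now yields $\|Jy\|_\fF^2\le\|y\|_\fF^2+C\|y\|^2$. For $y\in\fD_-$, differentiation in $t$ shows that
\[
 P_+Jy=\int_0^\infty e^{-t|H_0|}P_+J'e^{-t|H_0|}y\,dt.
\]
Since $\int_0^\infty\||H_0|^{1/2}e^{-t|H_0|}z\|^2dt=\|z\|^2/2$ and $|H_0|\ge1$, the Cauchy--Schwarz inequality gives $\|P_+Jy\|_\fF\le C\|y\|$. Insert these bounds in \eqref{BR} and use $\nu<\nu_c$.
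\end{proof}

Let $f_{M,U}$ be the form of $H_0+M\beta+U$ on $\fF$. Its index turns out to be the same for both splittings.

\begin{Lem}\label{compare}
Let $M\ge0$ and $0\le e<\max\{1,2\sqrt M\}$. Let $U$ be a Hermitian matrix potential with $-C/d\le U\le e$ for some $C$. Put $W:=(e-U)^{1/2}$ and $K:=W(H_0+M\beta+e)^{-1}W$. Then
\begin{equation}\label{i}
 \ind_{P_-\fF}f_{M,U}=\ind_{T_-\fF}f_{M,U}=\tau\big(P_K([1,\infty))\big)=:i(M,U).
\end{equation}
Moreover, with $U_j:=\max\{U,-j\}$ for real $j\ge0$,
\begin{equation}\label{cutoff}
 i(M,U)\le\liminf_{j\to\infty}i(M,U_j-\eps)\quad\text{for every }\eps>0.
\end{equation}
\end{Lem}
\begin{proof}
Let $H_*:=H_0+M\beta+e$, and let $f_0$ be its form. Since $e<1+M$, it is an isomorphism from $\fF$ onto the dual space. By Lemma~\ref{Hardy}(a), $W:\fF\to\fH$ and $S:=H_*^{-1}W:\fH\to\fF$ are morphisms, and $f_0[Sg]=\langle g,Kg\rangle$. We have
\begin{align}
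 \pm P_\pm(H_0+M\beta)P_\pm&=\big(|H_0|+M|H_0|^{-1}\big)P_\pm,\label{blocks}\\
 \pm T_\pm(H_0+M\beta)T_\pm&=(1+M)T_\pm.\nonumber
\end{align}
So for both splittings $f_0$ is negative definite on the lower space and positive definite on the upper one. Its index over the lower space is therefore zero. Now \eqref{i} follows from Lemma~\ref{key}, with $\fL=\ran P_K([1,\infty))$ in (a) and its orthogonal complement in (b).

Let $W',K'$ belong to $U-\eps$, and $W_j',K_j'$ to $U_j-\eps$. Then $K=\phi K'\phi$ with $\phi:=WW'^{-1}$. For $0\ne g\in\ran P_K([1,\infty))$,
\[
 \langle\phi g,K'\phi g\rangle\ge\|g\|^2>\|\phi g\|^2,
\]
so $P_{K'}((1,\infty))\phi g\ne0$. Hence $i(M,U)\le\tau(P_{K'}((1,\infty)))$. Also $K_j'=\phi_jK'\phi_j$, where $\phi_j:=W_j'W'^{-1}\to1$ strongly. Lemma~\ref{lsc} gives \eqref{cutoff}.
\end{proof}

Being an index, $i(M,U)$ is non--increasing in $U$. Now let $U$ in Lemma~\ref{compare} be bounded and scalar. Maximising over the lower components, we see that $f_{M,U}\le0$ on $\fV\oplus T_-\fF$ if and only if each $\varphi\in\fV$ belongs to $\mathsf H^1$ and satisfies
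\begin{equation}\label{Schur}
 g_{M,U}[\varphi]:=\int\frac{|\sn\varphi|^2}{1+M-U}+\int(1+M+U)|\varphi|^2\le0.
\end{equation}
Thus $i(M,U)$ is the supremum of $\dim\fV$ over such submodules $\fV\subset T_+\fF$.

At the critical coupling, $D(H)$ need not lie in $\fF$. We therefore enlarge the form domain, following the idea of \cite{EL,SST,DES23}.

\begin{Lem}\label{operator}
Assume \eqref{class}. Then $s$ extends to an invariant form on a space $\fQ$ which is represented by a self--adjoint operator $H$. The embedding $\fF\subset\fQ$ is dense and continuous, and the two norms are equivalent on $\fD_-$. If $V$ is bounded below, then $\fQ=\fF$. In general, $H$ is the strong resolvent limit of the operators belonging to $V_j$.
\end{Lem}
\begin{proof}
Put $e_0:=C_0+C_1+2$ and $f:=f_{M,V+e_0}$. By Lemma~\ref{Hardy}(c), \eqref{blocks} and $\delta|H_0|+M|H_0|^{-1}\ge2\sqrt{\delta M}$, we can fix $M\ge e_0^2$ such that
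\begin{equation}\label{coercive}
 f[y]\le-\delta\|y\|_\fF^2\quad\text{for }y\in\fD_-.
\end{equation}
For bounded scalar $U$ with $C_1-1/d\le U\le C_1$, Lemma~\ref{Hardy}(b) with $c=1+M-C_1$ gives $g_{M,U}\ge C_1\|\cdot\|^2$. Hence $i(M,U)=0$. By \eqref{cutoff} with $\eps=1$ and monotonicity, $f':=f-\|\cdot\|^2$ has index zero over $\fD_-$.

By \eqref{coercive}, $\fF$ is the direct sum of $\fD_-$ and its $f'$--orthogonal complement. On this complement $f'$ is given by a self--adjoint morphism. Its negative spectral subspace is a submodule, and so it is trivial. Thus for each $x\in\fF$ there is $y\in\fD_-$ with $f[x+y]\ge\|x+y\|^2$. If $x$ lies in the $f$--orthogonal complement $\fP_0$ of $\fD_-$, we conclude that
\begin{equation}\label{positive}
 f[x]=f[x+y]-f[y]\ge\|x+y\|^2+\delta\|y\|^2\ge\tfrac\delta2\|x\|^2.
\end{equation}

Let $\fQ$ be the orthogonal sum of the completion of $(\fP_0,f)$ and of $(\fD_-,-f)$. The form $f$ extends to $\langle\cdot,\Sigma\,\cdot\rangle_\fQ$ with $\Sigma:=1\oplus(-1)$. By \eqref{coercive} and \eqref{positive}, the inclusion $\fF\subset\fH$ extends to a bounded map $\iota:\fQ\to\fH$. For $w\in D(H_0)$ and $x\in\fQ$, Lemma~\ref{Hardy}(a) gives
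\[
 f[w,x]=\langle(H_0+M\beta+V+e_0)w,\iota x\rangle.
\]
These $w$ are dense in $\fQ$, so $\iota$ is injective. The operator $R:=\iota\Sigma\iota^*$ is therefore bounded, self--adjoint and injective. Its inverse represents $f$, because $f[\Sigma\iota^*h,x]=\langle h,\iota x\rangle$. Hence $H:=R^{-1}-M\beta-e_0$ represents the extension of $s$.

If $V$ is bounded below and $x\in\fP_0$, then
\[
 f[x]=f[P_+x]-f[P_-x]\ge\delta\|x\|_\fF^2-C\|x\|^2.
\]
Together with \eqref{positive}, this gives $\fQ=\fF$.

Finally, completing squares in the two summands of $\fQ$, we obtain
\begin{equation}\label{resolvent}
 \langle h,Rh\rangle=\sup_{x\in\fF}\min_{y\in\fD_-}\big(2\Re\langle h,x+y\rangle-f[x+y]\big).
\end{equation}
The $V_j$ satisfy \eqref{class} with the same constants. Their forms $f_j$ decrease to $f$, so the corresponding bounded operators in $\fF$ converge strongly. Since \eqref{coercive} is uniform in $j$, the minimum in \eqref{resolvent} for $f_j$ increases to that for $f$, for each $x$. Interchanging the suprema over $x$ and $j$ gives $R_j\nearrow R$. Thus $R_j\to R$ strongly, and $R_j^{-1}\to R^{-1}$ in the strong resolvent sense. This convergence survives the subtraction of the bounded operator $M\beta+e_0$.
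\end{proof}

The proof uses only \eqref{class}, so in case (S) it also applies to each $V_\omega$, with uniform constants. The operators $R_{j,\omega}$ are measurable by \eqref{resolvent}, and their direct integral solves $f_j[x,\cdot]=\langle h,\cdot\rangle$. It therefore equals $R_j$. Letting $j\to\infty$ gives $H=\int^\oplus H_\omega$.

\subsection{Proof of Theorem~\ref{T3}}

Put $I:=(-1,1)$ in case (M) and $I:=\R$ in case (S). Let $n$ and $n_\fQ$ be the counting functions of $s$ on $\fF$ and on $\fQ$. We show that both are finite on $I$ and define the same levels there.

\emph{Step 1. For $E\in I$ there are $c>0$ and a submodule $\fY\subset\fD_-$ of finite codimension on which $s_E\le-c\|\cdot\|_\fF^2$.}
Let $w$ be the positive part of the largest eigenvalue of $V$. Split $y\in\fD_-$ into the parts $y_<$ and $y_>$ with $|\mathbf p|\le\kappa$ and $|\mathbf p|>\kappa$. We have
\[
 \|w^{1/2}y\|^2\le(1+\delta)\|w^{1/2}y_>\|^2+(1+\delta^{-1})\|w^{1/2}y_<\|^2.
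\]
For large $\kappa$, Lemma~\ref{Hardy}(c) therefore gives
\[
 s_E[y]\le-\tfrac\delta2\|y_>\|_\fF^2-\|y_<\|_\fF^2-E\|y_<\|^2+(1+\delta^{-1})\|w^{1/2}y_<\|^2.
\]
In case (S) take $\fY=\{y:y_<=0\}$, which has codimension $\kappa^3/(3\pi^2)$. In case (M) we have $|E|<1$, and the last term is a compact form because $w$ is locally integrable and vanishes at infinity. So it is arbitrarily small on suitable subspaces of finite codimension.

\emph{Step 2. For $E\in I$ we have $n(E)<\infty$.}
We may assume $E\ge0$. Fix $E'>E$ in $I$, and let $V'$ be the minimum of $0$ and the lowest eigenvalue of $V$. By monotonicity, Lemma~\ref{base} and \eqref{cutoff},
\[
 n(E)\le i(0,V'-E)\le\liminf_j i(0,V_j'-E').
\]
Write $g:=g_{0,V'_j-E'}$ and $c:=1+C_0+E'$. Then
\[
 g[\varphi]\ge\int\frac{|\sn\varphi|^2}{c+1/d}-\int\Big(c+\frac1d\Big)|\varphi|^2,\qquad
 \frac1{c+1/d}\ge\frac1{c+1+1/d}+\frac{d^2}{(c+2)^2}.
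\]
Apply Lemma~\ref{Hardy}(b) with $c+1$. Since $|\nabla d|\le1$ and $\|\sn\psi\|=\|\nabla\psi\|$, we get
\begin{equation}\label{compact}
 g[\varphi]\ge C^{-1}\big(\|d\varphi\|_{\mathsf H^1}^2+\|d^{-1/4}\varphi\|^2\big)-C\|\varphi\|^2.
\end{equation}
Here and below the constants do not depend on $j$. Let $g\le0$ on a submodule $\fV$. For $\varphi\in\fV$ and measurable $A\subset\R^3$, \eqref{compact} and H\"older's inequality give $\|d\varphi\|_{\mathsf H^1}\le C\|\varphi\|$ and
\begin{equation}\label{Hoelder}
 \|1_A\varphi\|\le\|1_Ad\varphi\|^{1/5}\|d^{-1/4}\varphi\|^{4/5}\le C\|1_Ad\varphi\|^{1/5}\|\varphi\|^{4/5}.
\end{equation}

In case (S) take $A=\R^3$. Then $\|\nabla(d\varphi)\|\le\kappa\|d\varphi\|$ for a fixed $\kappa$. So the morphism $\varphi\mapsto1_{\{|\mathbf p|\le\kappa\}}d\varphi$ is injective on $\fV$, and $\dim\fV\le\kappa^3/(3\pi^2)$.

In case (M) take smooth functions with $\chi_1^2+\chi_2^2=1$, such that $A:=\operatorname{supp}\chi_1$ is compact and $V'\ge-(1-E')/2$ on $\operatorname{supp}\chi_2$. By \eqref{IMS} and \eqref{compact},
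\[
 0\ge g[\varphi]\ge\tfrac12(1-E')\|\chi_2\varphi\|^2-C\|1_A\varphi\|^2.
\]
Hence $\|\varphi\|\le C\|1_A\varphi\|$, and \eqref{Hoelder} gives $\|d\varphi\|_{\mathsf H^1}\le C\|1_Ad\varphi\|$ on $\fV$. By Rellich's theorem, $\dim\fV$ is bounded independently of $j$.

\emph{Step 3. For $E<E'$ in $I$ we have $n(E)\le n_\fQ(E)\le n(E')$.}
Take $\fY$ from Step~1. It is closed in both spaces, so by Lemma~\ref{base} it suffices to compare indices over $\fY$. The first inequality follows by taking closures in $\fQ$.

For the second, write $\fQ=\fP\dotplus\fY$, where $\fP$ is the $s_{E'}$--orthogonal complement of $\fY$. Since $\fY\subset\fF$, the embedding $\iota:\fP\cap\fF\to\fP$ has dense range. The projectors $\Pi_j:=P_{\iota\iota^*}((1/j,\infty))$ therefore increase to the identity of $\fP$, and their ranges lie in $\fF$. Let $A$ be the morphism of $\fP$ defined by $s_{E'}$. If $s_E\le0$ on a submodule $\fX\supset\fY$ of $\fQ$, then $s_{E'}<0$ on $(\fX\cap\fP)\setminus\{0\}$. By \eqref{rank} and Lemma~\ref{lsc},
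\[
 \dim\fX/\fY\le\dim\ran P_A\big((-\infty,0)\big)\le\liminf_j\dim\ran P_{\Pi_jA\Pi_j}\big((-\infty,0)\big).
\]
Each of the last ranges lies in $\fP\cap\fF$, and $s_{E'}\le0$ on its sum with $\fY$. This proves the second inequality.

By the three steps, $n_\fQ$ is finite on $I$. Hence Theorem~\ref{T1} applies to $H$ on $\fQ$, with $I\subset(a_0,b)$. By \eqref{inverse}, $\lambda(t)<E$ is equivalent to $n(E-0)>t$, and by Step~3 we have $n(E-0)=n_\fQ(E-0)$ on $I$. So the levels defined in $\fF$ and in $\fQ$ coincide as soon as one of them lies in $I$. In case (M) they are constant on each interval $[k,k+1)$, which gives (a). In case (S) we obtain (b), with
\begin{equation}\label{N}
 N(E)=n(E+0).
\end{equation}
\qed

\begin{Rem}\label{sharp}
For $V=\mu/|x|$ with $\mu<-1$ or $\mu>\nu_c$, no level lies in $(-1,1)$.

Let $\mu<-1$ and $E>-1$. Take $\varphi$ to be a constant spinor times $|x|^{-1}\zeta(\log|x|)$, with slowly varying $\zeta\in C_0^\infty(\R)$. Then $\int|x||\sn\varphi|^2<\mu^2\int|\varphi|^2/|x|$. Sufficiently concentrated dilates of $\varphi$ with disjoint supports show that $\ind_{T_-\fF}s_E=\infty$. So $n(E)=\infty$ by \eqref{i}.

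Let $\mu>\mu'>\nu_c$, and suppose $\rho(\fY)<\infty$ for some $\fY\subset\fD_-$ of finite codimension. Then the form with coupling $\mu'$ is at most $-c\|y\|_\fF^2+C\|y\|^2$ on $\fY$, with $c>0$. A bounded form of finite rank is at most $\eps\|y\|_\fF^2+C_\eps\|y\|^2$, so an estimate of this type extends to $\fD_-$. After charge conjugation, this contradicts the fact that the Brown--Ravenhall form is unbounded below for couplings above $\nu_c$ \cite{EPS}. Hence all levels equal $\infty$.
\end{Rem}

\subsection{Proof of Theorem~\ref{T4}}

For $E>a_*$, Lemma~\ref{compare} applies with $M=0$ and $U=V-E$. Together with Lemma~\ref{base} it gives
\begin{equation}\label{nT}
 n(E)=i(0,V-E)=\ind_{T_-\fF}s_E.
\end{equation}
This proves (a).

For (b), let $\mathcal M_q\supset\mathcal M$ be the algebra of families covariant under $q\Z^3$, with its trace per unit volume. This trace extends $\tau$. So submodules for $\mathcal M$ keep their dimension for $\mathcal M_q$, and by \eqref{i} the numbers $i(0,U)$ are the same for both algebras.

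For large $j$ and fixed $\omega$, consider the form $g^j_E:=g_{0,V_j-E}$ on $\mathsf H_0^1(\gamma+\Lambda_L)$. It is closed and semibounded, and its operator has compact resolvent. Let $\Pi^j_\gamma(E)$ be the negative spectral projector. It is covariant. It is also measurable, since the quadratic form of the resolvent is a supremum over a countable form core. Maximising over the lower components shows that $N_L(E)$ is the maximal dimension of a subspace of $C_0^\infty(\Lambda_L)$ on which $g_{0,V-E}$ is negative definite. Since $g^j_E\searrow g_{0,V-E}$,
\begin{equation}\label{ranks}
 \operatorname{rank}\Pi^j_0(E)\nearrow N_L(E)\quad\text{as }j\to\infty.
\end{equation}

The first inequality in \eqref{bracket} follows by P\'olya's tiling argument \cite{Polya}. The range of $\sum_{\gamma\in L\Z^3}\Pi^j_\gamma(E)$ is a submodule of $T_+\fF$ for $\mathcal M_L$, and \eqref{Schur} holds on it. By \eqref{nT} and \eqref{N},
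\[
 L^{-3}\,\mathbb E\operatorname{rank}\Pi_0^j(E)\le i(0,V_j-E)\le n(E)\le N(E).
\]
Now use \eqref{ranks}.

For the second inequality, let $\zeta$ be the function on $\R$ which equals $\sin(\pi\xi/2l)$ on $[0,l]$, equals $1$ on $[l,L-l]$, equals $\sin(\pi(L-\xi)/2l)$ on $[L-l,L]$, and vanishes elsewhere. The translates $\chi_\gamma$ of $\zeta\otimes\zeta\otimes\zeta$ by $\gamma\in(L-l)\Z^3$ satisfy
\[
 \sum_\gamma\chi_\gamma^2=1,\qquad\sum_\gamma|\nabla\chi_\gamma|^2\le\frac{3\pi^2}{4l^2}<\frac8{l^2}.
\]
Put $E':=E+8(E-a_*)^{-1}l^{-2}$ and take $E''>E$ close to $E$. Let $g^j_{E''}\le0$ on a submodule $\fV$. Since $1+E''-V_j\ge E-a_*$, identity \eqref{IMS} gives
\[
 \sum_\gamma g^j_{E'}[\chi_\gamma\varphi]<0\quad\text{for }\varphi\in\fV\setminus\{0\}.
\]
So the vectors $\Pi^j_\gamma(E')\chi_\gamma\varphi$ do not all vanish. Summing $\Pi^j_\gamma(E')\chi_\gamma$ over each coset of $2(L-l)\Z^3$, we get eight elements of $\mathcal M_{2(L-l)}$ with no common null vector in $\fV$. The cubes of one coset are disjoint. Hence the closure of each range has dimension at most $\mathbb EN_L(E')/(8(L-l)^3)$, and \eqref{rank} gives $\dim\fV\le(L-l)^{-3}\mathbb EN_L(E')$. By \eqref{N}, \eqref{nT} and \eqref{cutoff} we have $N(E)\le\liminf_ji(0,V_j-E'')$. This proves \eqref{bracket}.

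Since $g_{0,V-E}$ is local, the number $N_L(E)$, defined in the same way for all lattice boxes, is a non--negative stationary superadditive function of the box. Every box tiles a cube, so its mean per unit volume is at most $N(E)$. For such functions the ergodic theorem of Akcoglu and Krengel \cite{AK} states that $L^{-3}N_L(E)$ converges almost surely to $N_\infty(E):=\lim_LL^{-3}\mathbb EN_L(E)$. We use it for all rational $E>a_*$. Letting $L\to\infty$ and then $l\to\infty$ in \eqref{bracket}, we find
\[
 N(E-0)\le N_\infty(E)\le N(E).
\]
If $E>\max\{\lambda(t),a_*\}$ is rational, then $N_\infty(E)>t$, so $\lambda^{\omega,L}_{k_L}<E$ for large $L$. If $a_*<E<\lambda(t)$ is rational, then $N(E)<t$ by continuity of $\lambda$ at $t$, so $\lambda^{\omega,L}_{k_L}\ge E$ for large $L$. Finally, $\lambda_k^{\omega,L}\ge\operatorname{ess\,sup}V_\omega-1$, and this equals $a_*$ almost surely by ergodicity. The stated limit follows. \qed

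\appendix
\section{Appendix: free Dirac operator}

With the Pauli matrices $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ and $2\times2$ blocks,
\[
 H_0=\begin{pmatrix}1&-\mathrm i\sn\\-\mathrm i\sn&-1\end{pmatrix},\qquad\beta=T_+-T_-=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The domain of $H_0$ is $\mathsf H^1(\R^3,\mathbb C^4)$, and $H_0^2=1-\Delta$. The relation $H_0\beta+\beta H_0=2$ implies $P_\pm\beta P_\pm=\pm|H_0|^{-1}P_\pm$. With $r=|x|$ and $\mathbf L=x\times\mathbf p$,
\begin{equation}\label{radial}
 \frac{\boldsymbol\sigma\cdot x}r\,\sn\varphi=\frac1r\Big(\partial_r-\frac{1+\boldsymbol\sigma\cdot\mathbf L}r\Big)(r\varphi),
\end{equation}
and the matrix $\boldsymbol\sigma\cdot x/r$ is unitary. See \cite[Chapters 1 and 4]{Thaller}.

\end{document}
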